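\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title[Partially damped Navier--Stokes equations]{Stationary measures and condensation for the partially damped two-dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

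\begin{abstract}
We remove the viscosity from a finite set $K$ of Fourier modes in the randomly forced Navier--Stokes equations on a flat two-torus. We prove that a stationary probability measure still exists if every steady Euler flow supported on $K$ has a linear instability which the noise excites. The main tool is a Hessian matrix inequality resembling those used for weighted Fisher information, here with an indefinite weight. We treat two examples. First, on an open family of tori and for $K$ in general position, of any size, a stationary measure exists if and only if the gravest mode is damped. Second, on almost every torus the viscosity can be removed from complete annuli of a fixed ratio, and from any finite set which avoids finitely many fixed lines. The equations are not truncated, and the modes that must be forced depend neither on $K$ nor on the viscosity.
\end{abstract}
\maketitle

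\section{Introduction}

Consider the stochastic vorticity equation on a flat two-dimensional torus,
\begin{equation}\label{NS}
d\omega+\big(u\cdot\nabla\omega+A\omega\big)\,dt=\sigma\,dW_t,\qquad u=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
The noise acts on finitely many Fourier modes. The operator $A$ vanishes on a finite set $K$ of modes and equals $-\nu\Delta$ on all others, with $\nu>0$.

Does \eqref{NS} have a stationary probability measure? The modes in $K$ can lose energy only through the nonlinearity. The question therefore asks whether the Euler dynamics can carry away everything that arrives in $K$. Cascade theories assume that it can in an inertial range. At the largest scale, Kraichnan \cite{Kr} predicted that energy condenses instead. Elgindi, Hu and \v Sver\'ak \cite{EHS} proposed partial damping as a setting for such questions.

When $K$ is empty, existence follows from the enstrophy balance. Otherwise that balance controls only the damped modes. Moreover, $\ker A$ always contains steady Euler flows of arbitrarily large amplitude, and at these flows nothing is transferred or dissipated.

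Our argument formally resembles the Lyapunov method of Feng and Li \cite{FL}. They complete the noise directions by further directions $z$, and use the irreversible drift to obtain a pointwise lower bound on an associated Hessian matrix. That bound makes a weighted Fisher information decay. We construct an analogous direction and matrix inequality at each unstable steady flow. At amplitude $R$, the information in the direction $z$ then decays at a rate of order $R$, so the solution cannot remain near that flow. This gives a deterministic criterion for existence (Theorem \ref{thm:main}). We verify it for undamped sets of arbitrary size (Theorems \ref{thm:I} and \ref{thm:II}), and prove that an undamped gravest mode leads to condensation (Proposition \ref{prop:cond}).

The earlier existence theorems known to us are finite-dimensional. Bedrossian and Liss \cite{BL} treat Galerkin truncations of Navier--Stokes, Lorenz-96 and the Sabra model, with kernels of small dimension. The plan of leaving $\ker A$ through an instability is theirs; see also \cite{FGH} for the Lorenz system. Bedrossian, Blumenthal, Callis and Liss \cite{BBCL} allow large kernels, for generic nonlinearities. Herzog and Mattingly \cite{HM} allow few damped modes, for randomly split dynamics. Here we treat the full Euler nonlinearity with kernels of arbitrarily large dimension. Our steady flows form families of unbounded dimension, so we also need instability results that are uniform in the shear profile.

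We do not classify all sets $K$. In particular, sets containing non-parallel modes of equal length, and complete annuli of large ratio, are only reduced to a linear stability problem. We do not study uniqueness.

Section \ref{sec:main} states the criterion. Sections \ref{sec:I} and \ref{sec:II} contain the two examples. The criterion is proved in Section \ref{sec:proof}, and the propositions used in the examples are proved in the Appendix.

\section{Main result}\label{sec:main}

\subsection{Settings}
Let $\Lambda\subset\mathbb R^2$ be the lattice of wave vectors and $e_k(\xi)=e^{ik\cdot\xi}$. Let $H$ be the space of real mean-zero $L^2$ functions for the normalized area, with norm $\|\cdot\|$, and put $\|f\|_s^2=\sum_k|k|^{2s}|f_k|^2$. We complexify $H$ when discussing spectra. Write $u_f=\nabla^\perp\Delta^{-1}f$ and $B(f,g)=u_f\cdot\nabla g$. Then
\begin{equation}\label{Bfacts}
\begin{gathered}
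\la B(f,g),h\ra=-\la B(f,h),g\ra,\qquad \la B(f,f),\Delta^{-1}f\ra=0,\\
\|u_f\|_{L^2}=\|f\|_{-1},\qquad \|u_f\|_{L^\infty}\le C\|f\|_1 .
\end{gathered}
\end{equation}
Fix a finite set $K=-K\subset\Lambda\setminus\{0\}$, and let
\[
Ae_k=\nu|k|^2\mathbf 1_{k\notin K}\,e_k,\qquad \sigma e_k=\sigma_ke_k,\qquad \sigma_k=\sigma_{-k}\ge0 .
\]
A mode is \emph{forced} if $\sigma_k>0$. Finitely many modes are forced, and $W$ is a standard Brownian motion in $\Ran\sigma$. Let $\Pi$ be the orthogonal projection onto $H_K=\ker A$. We decompose
\[
\omega=x+y,\qquad x=\Pi\omega .
\]

For $\varepsilon\in[0,1]$ we also consider \eqref{NS} with $A$ replaced by $A_\varepsilon=A+\varepsilon\Pi$. Since $A_\varepsilon+\nu\Delta$ has finite rank, the standard theory applies \cite[Chapter 2]{KS}. Each $\omega_0\in H$ and each continuous path $W$ determine a unique global solution, continuous in $H$ and locally square integrable in $H^1$. It depends continuously on $(\omega_0,W,\varepsilon)$, and It\^o's formula holds for the squared norms used below. For $\varepsilon>0$, the Krylov--Bogoliubov argument gives a stationary probability measure $\mu_\varepsilon$ with
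\begin{equation}\label{balance}
2\nu\int\|y\|_1^2\,d\mu_\varepsilon\le\operatorname{tr}\sigma^2 .
\end{equation}

The motions that escape all damping are known. A proof valid for every lattice is recalled in the Appendix.

\begin{proposition}[Elgindi--Hu--\v Sver\'ak \cite{EHS}]\label{prop:EHS}
A solution of $\dot x=-B(x,x)$ which stays in $H_K$ is constant in time. Its Fourier support lies on a line through the origin or on a circle centered at the origin.
\end{proposition}

\subsection{Structure condition and Hessian matrix}
Define the undamped steady flows and their linearized Euler operators by
\[
\mathcal S=\{x\in H_K\setminus\{0\}:B(x,x)=0\},\qquad \cL_x\rho=-B(x,\rho)-B(\rho,x).
\]
Since $x$ is smooth, $\cL_x$ generates a group on every Sobolev space.

\begin{assumption}[Structure condition]\label{as}
For every $x\in\mathcal S$ there is $v\in\Ran\sigma$ such that
\[
\limsup_{t\to\infty}\,t^{-1}\log\|e^{t\cL_x}v\|>0 .
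\]
\end{assumption}

We say that a mode $k$ \emph{excites} $x$ if this inequality holds for $v=e_k$. Then $-k$ excites $x$ too. Taking real and imaginary parts, we see that Assumption \ref{as} holds if every $x\in\mathcal S$ is excited by a forced mode.

\begin{definition}[Hessian matrix]
A \emph{complementary direction} at $x\in\mathcal S$ is a vector
\[
z=\int_0^\tau e^{(\tau-t)\cL_x}\sigma h(t)\,dt,\qquad h\in C_c^\infty((0,\tau);\Ran\sigma),\quad\int\|h\|^2dt=1 .
\]
A \emph{weight} is a form $Q(\rho)=\la\sM\rho,\rho\ra-\|\rho\|^2$, where $\sM$ is symmetric and has finitely many nonzero entries in the Fourier basis. Its \emph{Hessian matrix} at $x$ is the form
\[
\mathfrak R_x(\rho)=\la\sM\rho-\rho,\cL_x\rho\ra,\qquad\rho\in H^1 .
\]
\end{definition}

\begin{proposition}[Hessian matrix inequality]\label{prop:hess}
Under Assumption \ref{as}, each $x\in\mathcal S$ admits a complementary direction $z$, a weight $Q$ and a constant $\kappa>0$ such that
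\begin{equation}\label{hess}
Q(z)>0,\qquad \mathfrak R_x(\rho)\ge\kappa\,Q(\rho)+\frac\kappa4\|\rho\|^2\quad\text{for all }\rho\in H^1 .
\end{equation}
\end{proposition}

\subsection{Stationary measures}

\begin{theorem}\label{thm:main}
Under Assumption \ref{as}, equation \eqref{NS} has a stationary probability measure $\mu$ on $H$ for every $\nu>0$. For some $p>0$,
\[
\int\big(\|x\|^p+\|y\|_1^2\big)\,d\mu<\infty .
\]
\end{theorem}

\begin{remark}[Connection with Fisher information]\label{rem:fisher}
For constant coefficients, the Hessian matrix of \cite{FL} reduces to the symmetrized product of the weight with the Jacobian of the drift, as in \cite{AE}. So does $\mathfrak R_x$. Our setting differs in two ways. There is no Lebesgue density on $H$, so we apply the inequality to differences of solutions. Also, $Q$ is indefinite, as in Chetaev's instability theorem, and equals $-\|\rho\|^2$ on the high modes. This last property prevents any loss of derivatives.

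If $s$ is a standard normal variable and $Q(\rho)>0$, the law of $s\rho$ has Fisher information $1/Q(\rho)$ in the metric $Q$. Proposition \ref{prop:escape} rests on the exponential decay of this quantity, up to a small correction, along the nonlinear flow.
\end{remark}

\section{Example I: undamped modes in general position}\label{sec:I}

Let $\ell_1$ be a shortest nonzero vector of $\Lambda$, and let $\ell_2$ be a shortest vector not parallel to $\ell_1$. We say that $K$ is in \emph{general position} if any $k,k'\in K$ with $k'\ne\pm k$ are non-parallel and have different lengths.

\begin{theorem}\label{thm:I}
Let $K$ be in general position, and suppose that $\ell_1$ and $\ell_2$ are forced.
\begin{itemize}
\item[(i)] If $|\ell_2|<2|\ell_1|$ and $|k|>|\ell_1|$ for all $k\in K$, then \eqref{NS} has a stationary probability measure.
\item[(ii)] If $|\ell_1|<|\ell_2|$ and $\ell_1\in K$, then it has none.
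\end{itemize}
In particular, when $|\ell_1|<|\ell_2|<2|\ell_1|$, a stationary probability measure exists if and only if $\ell_1\notin K$.
\end{theorem}

Part (i) includes the square torus. The theorem follows from two propositions. The instability in the first goes back to Meshalkin and Sinai \cite{MS}; see also \cite{DLMVW}. We need to know in addition which mode excites it.

\begin{proposition}[Single modes]\label{prop:single}
Let $x\neq0$ be supported on $\{\pm\ell\}$. Every $k\in\Lambda$ which is shorter than $\ell$ and not parallel to it excites $x$.
\end{proposition}

\begin{proposition}[Condensation]\label{prop:cond}
Suppose that $|\ell_1|<|\ell_2|$ and $K\cap\mathbb Z\ell_1=\{\pm\ell_1\}$. Suppose that $\ell_1$ and some mode not parallel to it are forced. Then, from every initial condition, $|\la\omega_t,e_{\ell_1}\ra|\to\infty$ with positive probability.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:I}]
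(i) By Proposition \ref{prop:EHS}, each $x\in\mathcal S$ is supported on one pair $\pm\ell$. If $\ell$ is not parallel to $\ell_1$, then $\ell_1$ excites $x$. Otherwise $|\ell|\ge2|\ell_1|>|\ell_2|$, and $\ell_2$ excites $x$. Theorem \ref{thm:main} applies.

(ii) By Fatou's lemma, a real stationary process tends to infinity with probability zero. Now apply Proposition \ref{prop:cond}.
\end{proof}

\section{Example II: inviscid ranges}\label{sec:II}

We now allow many undamped modes on one line. Then $\mathcal S$ contains shear flows with arbitrary profiles.

\begin{theorem}\label{thm:II}
For each torus there are a finite set $\mathcal E$ of lines through the origin and constants $r_*,\delta_*>0$ with the following property. Suppose that all modes with $0<|k|\le r_*$ are forced, and that
\begin{itemize}
\item[(a)] non-parallel modes of $K$ have different lengths;
\item[(b)] for each line in $\mathcal E$ there is $r\ge r_*$ such that the modes of $K$ on that line satisfy $r\le|k|\le(1+\delta_*)r$.
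\end{itemize}
Then \eqref{NS} has a stationary probability measure for every $\nu>0$.
\end{theorem}

Equality of the lengths of two non-parallel lattice vectors is a nontrivial linear condition on the Gram matrix of $\Lambda$. Hence (a) is automatic on almost every torus.

\begin{corollary}
On almost every torus, with the forcing above, a stationary probability measure exists when $K$ is
\begin{itemize}
\item[(i)] any finite symmetric set of modes off the lines of $\mathcal E$;
\item[(ii)] any complete annulus $\{k\in\Lambda:r\le|k|\le(1+\delta_*)r\}$ with $r\ge r_*$;
\item[(iii)] the union of a set as in (i) and an annulus as in (ii).
\end{itemize}
\end{corollary}

For non-parallel $k,\ell\in\Lambda$, put
\begin{equation}\label{ab}
\alpha=2\pi\frac{|k\times\ell|}{|\ell|^2},\qquad\beta=2\pi\frac{k\cdot\ell}{|\ell|^2}.
\end{equation}
Long-wave instability of a given periodic profile is classical; see \cite{BFY}. In the next two propositions the thresholds do not depend on the profile.

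\begin{proposition}[Long waves]\label{prop:long}
There is an absolute constant $\delta_0>0$ such that, if $\alpha\le\delta_0$ and $|\beta|\le\delta_0\alpha$, then $k$ excites every nonzero trigonometric polynomial $x\in H$ supported on $\mathbb Z\ell$.
\end{proposition}

\begin{proposition}[Narrow bands]\label{prop:band}
For each $\ell\in\Lambda\setminus\{0\}$ there are $N,\delta>0$ with the following property. If $N'\ge N$ and $x\in H\setminus\{0\}$ is supported on $\{j\ell:N'\le|j|\le(1+\delta)N'\}$, then some mode of length at most $N$ excites $x$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Lattice directions are dense. So there is a finite set $F\subset\Lambda\setminus\{0\}$ such that every $\ell\neq0$ has some $k\in F$ with $|k\cdot\ell|\le\delta_0|k\times\ell|$. If $|\ell|\ge2\pi\max_F|k|/\delta_0$, Proposition \ref{prop:long} applies to this pair. Let $\mathcal E$ consist of the lines spanned by the finitely many shorter primitive vectors, and apply Proposition \ref{prop:band} to each of those vectors. Take $r_*$ large and $\delta_*$ small enough for these finitely many cases, with $r_*\ge\max_F|k|$. By (a) and Proposition \ref{prop:EHS}, every $x\in\mathcal S$ is supported on a line. It is therefore excited by a forced mode.
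\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Outline}
We show that the measures $\mu_\varepsilon$ are tight. For $R\ge1$ write $\hat x=x/R$. All constants in this section are independent of $R$ and $\varepsilon$.
\begin{itemize}
\item[Step 1:] Under $\mu_\varepsilon$, the rescaled flow $\hat x$ is nearly steady.
\item[Step 2:] The Hessian matrix inequality makes the solution leave each large steady flow within a time $O(R^{-1}\log R)$.
\item[Step 3:] These two facts are compatible only if $\mu_\varepsilon(R\le\|x\|\le2R)$ is polynomially small.
\end{itemize}

\subsection{Proof of Step 1}
We use a chain of mixed terms, as in hypocoercivity \cite{Vi}.

\begin{proposition}\label{prop:steady}
There are $C>0$ and $c\in(0,1]$ such that
\[
\int_{\|\hat x\|\le4}\|B(\hat x,\hat x)\|\,d\mu_\varepsilon\le CR^{-c}.
\]
\end{proposition}

\begin{proof}
Let $H^\sharp$ be the span of the nonzero modes in $K\cup(K+K)$. Let $\hat\omega$ be the projection of $\omega/R$ onto it, and let $\phi\in C_c^\infty(H^\sharp)$. By It\^o's formula and \eqref{Bfacts}, the drift of $\phi(\hat\omega)$ is
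\[
-R\,\la B(\hat x,\hat x),\nabla\phi(\hat\omega)\ra+O(1+\|y\|^2).
\]
We have $\|\nabla\phi(\hat\omega)-\nabla\phi(\hat x)\|\le C\|y\|/R$, and both gradients vanish for large $\|\hat x\|$. Stationarity and \eqref{balance} give
\begin{equation}\label{test}
\Big|\int\la B(\hat x,\hat x),\nabla\phi(\hat x)\ra\,d\mu_\varepsilon\Big|\le C_\phi R^{-1}.
\end{equation}

Define polynomial maps on $H_K$ by
\[
X(x)=-\Pi B(x,x),\qquad P_0(x)=-(1-\Pi)B(x,x),\qquad P_{j+1}=(X\cdot\nabla)P_j ,
\]
and put $J_j(r)=\int_{\|\hat x\|\le r}\|P_j(\hat x)\|^2d\mu_\varepsilon$. Let $\chi\ge0$ be a smooth function on $H^\sharp$ which equals $1$ on the ball of radius $r$ and is supported in the ball of radius $r+1$. Apply \eqref{test} to
\[
\phi(x+y)=\chi(x+y)\la y,P_0(x)\ra\quad\text{and}\quad\phi(x+y)=\chi(x+y)\la P_j(x),P_{j+1}(x)\ra .
\]
The function $-\la B(x,x),\nabla\phi(x)\ra$ equals $\chi\|P_0\|^2$ in the first case. In the second it equals $\chi\|P_{j+1}\|^2+O(\|P_j\|\mathbf 1_{\|x\|\le r+1})$. Thus
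\[
J_0(r)\le CR^{-1},\qquad J_{j+1}(r)\le C\big(R^{-1}+J_j(r+1)^{1/2}\big).
\]
By induction, $J_j(r)\le C_{j,r}R^{-2^{-j}}$.

By Hilbert's basis theorem, there is $n$ such that all $P_j$ vanish wherever $P_0,\dots,P_n$ do. The trajectory of $X$ through such a point is analytic in time, so $P_0$ vanishes along it. It therefore solves the Euler equation, and $B(x,x)=0$ by Proposition \ref{prop:EHS}. The \L ojasiewicz inequality turns this inclusion of zero sets into a bound
\[
\|B(x,x)\|^m\le C\sum_{j\le n}\|P_j(x)\|^2\qquad(\|x\|\le4)
\]
for some $m\ge1$. H\"older's inequality concludes the proof.
\end{proof}

\subsection{Proof of Step 2}
For $x\in\mathcal S$ write $\cL=\cL_x=-J+\cC$. Here $J=u_x\cdot\nabla$ generates a unitary group and $\cC=-B(\cdot,x)$ is compact. We use the fact that a strong integral of compact operators with integrable norms is compact. This follows by dominated convergence on weakly null sequences.

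Let $\chi_N$ be the Fourier multiplier $\chi(|k|/N)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to $1$ near $0$.

\begin{lemma}\label{lem:trunc}
Let $\sM_0$ be compact and symmetric, and put $\sM=\chi_N\sM_0\chi_N$. As $N\to\infty$, we have $\sM\to\sM_0$ in norm and
\[
\la\sM\rho,\cL\rho\ra=\la\sM_0\chi_N\rho,\cL\chi_N\rho\ra+o(1)\|\rho\|^2,
\]
uniformly in $\rho\in H^1$.
\end{lemma}

\begin{proof}
The first claim follows from compactness. The error in the second is $\la\chi_N\rho,\sM_0[\chi_N,\cL]\rho\ra$. Since $\cC$ is compact, $[\chi_N,\cC]\to0$ in norm. Since $x$ is a trigonometric polynomial, $[\chi_N,J]$ is a symmetric matrix with a fixed number of diagonals. Its entries are uniformly bounded, and each vanishes for large $N$. So it is uniformly bounded and tends strongly to zero. Hence $\|\sM_0[\chi_N,J]\|=\|[\chi_N,J]\sM_0\|\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hess}]
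By Duhamel's formula, $e^{t\cL}-e^{-tJ}$ is compact. Thus the spectrum of $e^{\cL}$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity. Take $v$ from Assumption \ref{as}. Choose $\kappa>0$ below its growth rate, so that the circle of radius $e^\kappa$ avoids the spectrum. Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the outside and inside of this circle. Then $\Pi_+$ has finite rank and $\Pi_+v\ne0$. With $\cL^\kappa=\cL-\kappa$, define
\[
Q_0(\rho)=2\kappa\int_0^\infty\Big(\|e^{-t\cL^\kappa}\Pi_+\rho\|^2-\|e^{t\cL^\kappa}\Pi_-\rho\|^2\Big)dt .
\]
Both operators in the integrand decay exponentially in norm. Modulo compact operators, the first is zero and the second is $e^{-\kappa t}e^{-tJ}$. Hence $Q_0(\rho)=\la\sM_0\rho,\rho\ra-\|\rho\|^2$ with $\sM_0$ compact and symmetric. Differentiating $Q_0(e^{s\cL^\kappa}\rho)$ at $s=0$ gives
\[
\la\sM_0\rho-\rho,\cL^\kappa\rho\ra=\kappa\big(\|\Pi_+\rho\|^2+\|\Pi_-\rho\|^2\big)\ge\frac\kappa2\|\rho\|^2 .
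\]
Since $\la\rho,\cL^\kappa\rho\ra=\la\cC\rho,\rho\ra-\kappa\|\rho\|^2$, this reads
\begin{equation}\label{M0}
\la\sM_0\rho,\cL^\kappa\rho\ra\ge\la\cC\rho,\rho\ra-\frac\kappa2\|\rho\|^2 .
\end{equation}

For large $\tau$ we have $Q_0(e^{\tau\cL}v)>0$. Choose $\sigma h$ to be a nonnegative multiple of $v$, concentrated near $t=0$. This gives a complementary direction with $Q_0(z)>0$.

Now let $\sM=\chi_N\sM_0\chi_N$. For large $N$ we still have $Q(z)>0$. Apply \eqref{M0} to $\chi_N\rho$, and use Lemma \ref{lem:trunc} and the compactness of $\cC$. For large $N$ we obtain
\[
\la\sM\rho,\cL^\kappa\rho\ra\ge\la\cC\rho,\rho\ra-\frac{3\kappa}4\|\rho\|^2 .
\]
Subtracting $\la\rho,\cL^\kappa\rho\ra$ yields \eqref{hess}.
\end{proof}

\begin{proposition}[Information dissipation]\label{prop:escape}
Let $\bar x\in\mathcal S$, and take $z,h,\tau,Q,\kappa$ from Proposition \ref{prop:hess}. Put $T=R^{-1}(\tau+1+\frac5{2\kappa}\log R)$. There are $\eta\in(0,1]$ and $C$ such that, for all large $R$ and all initial data,
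\begin{equation}\label{trap}
\mathbb P\Big(\sup_{t\le T}\|\hat x_t-\bar x\|\le\eta,\ \int_0^T\|y_t\|_1^2\,dt\le\eta\Big)\le\frac CR .
\end{equation}
\end{proposition}

\begin{proof}
The function $h_R(t)=R^{1/2}h(Rt)$ has unit $L^2$ norm. So $W_t=W_t'+s\int_0^th_R$, where $s$ is a standard normal variable independent of $W'$. Fix $W'$ and the initial datum. Call a value of $s$ \emph{trapped} if the corresponding solution satisfies the two bounds in \eqref{trap}. It suffices to show that two trapped values differ by at most $C/R$.

Let $s\neq s'$ be trapped, with solutions $\omega,\omega'$. From now on evaluate them at time $t/R$, for $0\le t\le RT$. Put
\[
\rho=R^{1/2}\,\frac{\omega'-\omega}{s'-s},\qquad w=\frac\omega R-\bar x,\qquad w'=\frac{\omega'}R-\bar x .
\]
With $\cL=\cL_{\bar x}$,
\[
\dot\rho=\cL\rho+\sigma h+\cN\rho,\qquad \cN\rho=-B(w',\rho)-B(\rho,w)-R^{-1}A_\varepsilon\rho .
\]
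Let $e(t)=R^{-1}(1+\|y\|_1^2+\|y'\|_1^2)$. For large $R$,
\[
\int_0^{RT}e\,dt\le T+2\eta\le3\eta .
\]
We claim that, for smooth $\phi$,
\begin{equation}\label{Nbounds}
\la\cN\rho,\rho\ra\le C(\eta+e)\|\rho\|^2,\qquad|\la\cN\rho,\phi\ra|\le C\|\phi\|_{C^2}(\eta+e)\|\rho\| .
\end{equation}
For the second bound, move all derivatives onto $\phi$ and use $\|w\|+\|w'\|\le C(\eta+e)$. For the first, note that $\la B(w',\rho),\rho\ra=0$ and $\|B(\rho,\Pi w)\|\le C\eta\|\rho\|$. The remaining terms carry a factor $R^{-1}$, and
\[
|\la B(\rho,y),\rho\ra|\le\nu\|\rho\|_1^2+C\|y\|_1^2\|\rho\|^2,\qquad\la A_\varepsilon\rho,\rho\ra\ge\nu\|\rho\|_1^2-C\|\rho\|^2 .
\]
This proves \eqref{Nbounds}.

\smallskip\noindent\textbf{Step A: reaching the direction $z$.}
Let $\dot z_t=\cL z_t+\sigma h$ with $z_0=0$. Then $z_t$ is smooth in space and $z_\tau=z$. By \eqref{Nbounds} and Gronwall's inequality, $\|\rho\|\le C$ on $[0,\tau]$. Using \eqref{Nbounds} again, with $\phi=z_t$,
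\[
\frac d{dt}\|\rho-z_t\|^2\le C\|\rho-z_t\|^2+C(\eta+e).
\]
Hence $\|\rho(\tau)-z\|^2\le C\eta$.

\smallskip\noindent\textbf{Step B: dissipation.}
For $t\ge\tau$, put
\[
m(t)=C_1\int_t^{RT}e,\qquad q(t)=Q(\rho)-m(t)\|\rho\|^2 .
\]
Suppose that $3C_1\eta\le1$, so that $0\le m\le1$. By \eqref{hess} and \eqref{Nbounds},
\begin{align*}
\tfrac12\dot q&=\mathfrak R_{\bar x}(\rho)-m\la\cC\rho,\rho\ra+\la\cN\rho,\sM\rho\ra-(1+m)\la\cN\rho,\rho\ra+\tfrac12C_1e\|\rho\|^2\\
&\ge\kappa Q(\rho)+\Big(\frac\kappa4-C_0(m+\eta+e)+\frac{C_1}2e\Big)\|\rho\|^2,
\end{align*}
where $C_0$ does not depend on $C_1$ or $\eta$. Choose $C_1=2C_0$, and then $\eta$ small. This gives $\dot q\ge2\kappa q$, and Step A gives $q(\tau)\ge Q(z)/2$. So the information $1/q$ decays at rate $2\kappa$. Since $q\le\|\sM\|\|\rho\|^2$, we obtain
\[
\|\rho(t)\|^2\ge c\,e^{2\kappa(t-\tau)}\ge cR^5\qquad(RT-1\le t\le RT).
\]
On the other hand, trapping gives $\int_{RT-1}^{RT}\|\omega'-\omega\|^2dt\le CR^2$. Therefore $cR^5\le CR^3/(s'-s)^2$, as required.
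\end{proof}

\subsection{Proof of Step 3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cover the compact set $\mathcal S\cap\{1\le\|x\|\le2\}$ by finitely many open balls. We take their centers $\bar x$ in this set and their radii equal to $\eta/2$, with $\eta=\eta(\bar x)$ from Proposition \ref{prop:escape}. On the rest of the shell $\{1\le\|x\|\le2\}$, the function $\|B(x,x)\|$ is bounded below. By Proposition \ref{prop:steady}, $\hat x$ lies in that remainder with $\mu_\varepsilon$-probability at most $CR^{-c}$.

Fix one ball, and run the stationary solution with law $\mu_\varepsilon$ until the corresponding time $T$. We have $d\hat x=b\,dt+R^{-1}\Pi\sigma\,dW$, where
\[
\|b\|\le R\|B(\hat x,\hat x)\|+C(1+\|y\|^2)\qquad\text{if }\|\hat x\|\le4 .
\]
By stationarity, Proposition \ref{prop:steady} and \eqref{balance},
\[
\mathbb E\int_0^T\|b\|\mathbf 1_{\|\hat x\|\le4}\,dt\le CR^{-c}\log R,\qquad\mathbb E\int_0^T\|y\|_1^2\,dt\le CT .
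\]
Thus, outside an event of probability $CR^{-c}\log R$, the two integrals and $\sup_{t\le T}R^{-1}\|\sigma W_t\|$ are all smaller than $\eta/4$. If in addition $\hat x_0$ lies in the ball, the event in \eqref{trap} occurs. So the ball has probability at most $CR^{-c}\log R$. Altogether,
\[
\mu_\varepsilon(R\le\|x\|\le2R)\le CR^{-c}\log R
\]
for large $R$. Summing over dyadic $R$ bounds $\int\|x\|^pd\mu_\varepsilon$ uniformly, for $0<p<c$.

Together with \eqref{balance} and the compact embedding $H^1\subset H$, this proves tightness. A weak limit as $\varepsilon\to0$ is stationary for \eqref{NS}, because the solution is jointly continuous in $(\omega_0,\varepsilon)$. The moment bound passes to the limit by lower semicontinuity.
\end{proof}

\appendix
\section{Proofs for the examples}

\subsection{Undamped solutions}

\begin{proof}[Proof of Proposition \ref{prop:EHS}]
This is the convex hull argument of \cite{EHS}. The Fourier coefficients are analytic in time. Let $Z$ be the set of modes whose coefficient is not identically zero. A pair $\{p,p'\}$ feeds the mode $p+p'$ with coefficient $\pm(p\times p')(|p|^{-2}-|p'|^{-2})$. We say that the pair \emph{interacts} if this is nonzero. No mode outside $Z$ can be the sum of exactly one interacting pair from $Z$.

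Suppose that $Z$ is not on a line through the origin. Its convex hull is then a symmetric polygon. List the points of $Z$ on one edge in order, as $k_1,\dots,k_m$. The sum $k_1+k_2$ lies outside the polygon and has no other representation. So $|k_1|=|k_2|$, and likewise $|k_{m-1}|=|k_m|$. This forces $m=2$. Hence the boundary points of $Z$ are the vertices, and they have a common length.

Suppose that $Z$ has interior points. Choose one, $q$, with the largest gauge with respect to the polygon. Write $q=t_1v_1+t_2v_2$, with adjacent vertices $v_1,v_2$ and with $0<t_1<1$, $t_2\ge0$. Let $\lambda$ be the linear form equal to $1$ on their edge. Then $\lambda(q+v_2)>1$, so $q+v_2\notin Z$.

An interacting pair $\{p,p'\}$ with this sum has an interior member, say $p$. Since $\lambda(p)\le\lambda(q)$ and $\lambda(p')\le1$, both are equalities. So $p'\in\{v_1,v_2\}$, and $p$ lies in the cone over the edge. The vector $q+v_2-v_1$ is not in that cone. Thus $\{q,v_2\}$ is the only such pair, and it does interact. This is a contradiction.

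Therefore $Z$ lies on a line or a circle. No pair interacts, and the solution is steady.
\end{proof}

\subsection{Shear flows}
Let $x\ne0$ be a real mean-zero trigonometric polynomial supported on $\mathbb Z\ell$. Write $u_x=U(\theta)\mathbf t$, where $\theta=\ell\cdot\xi/2\pi$ and $\mathbf t\perp\ell$. We scale $\mathbf t$ so that
\[
\int_0^1U\,d\theta=0,\qquad\int_0^1U^2\,d\theta=1 .
\]
Let $k$ be non-parallel to $\ell$. Replacing it by $-k$ if necessary, assume that $k\cdot\mathbf t<0$. With $\alpha,\beta$ as in \eqref{ab}, identify $\sum_nf_ne_{k+n\ell}$ with $f(\theta)=\sum_nf_ne^{i(\beta+2\pi n)\theta}$. We call functions with $f(\theta+1)=e^{i\beta}f(\theta)$ \emph{Bloch functions}. This subspace is invariant under $\cL_x$ and $\cL_x^*$, and on it
\[
\cL_x^*=i(k\cdot\mathbf t)\,\cT,\qquad\cT f=Uf-(\partial_\theta^2-\alpha^2)^{-1}(U''f).
\]
If $\cT f=cf$ with $\operatorname{Im}c>0$, pairing with $f$ shows that $k+n\ell$ excites $x$ whenever $f_n\ne0$. Away from the zeros of $U-c$, the eigenvalue equation is Rayleigh's equation $((U-c)^2f')'=\alpha^2(U-c)^2f$, that is,
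\begin{equation}\label{ray}
f'=\alpha(U-c)^{-2}g,\qquad g'=\alpha(U-c)^2f .
\end{equation}

\begin{lemma}\label{lem:real}
The operator $\cT$ has no real eigenvalue.
\end{lemma}

\begin{proof}
Let $\cT f=cf$ with $c$ real and $f\in L^2(0,1)$. Then $\varphi=(U-c)f$ is in $H^2_{\rm loc}\subset C^1$. It vanishes at the zeros of $U-c$, because $f$ is square integrable. Multiply Rayleigh's equation by $\bar f$. Integrate between consecutive zeros, or over a period if there are none. The boundary term is
\[
(U-c)^2f'\bar f=\varphi'\bar\varphi-\frac{U'}{U-c}|\varphi|^2 .
\]
It is periodic and tends to $0$ at each zero of $U-c$. Hence $\int(U-c)^2(|f'|^2+\alpha^2|f|^2)=0$, and $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
After a translation, $U=\sqrt2\cos2\pi\theta$, and
\[
(\cT f)_n=\frac{s_n}{\sqrt2}(f_{n-1}+f_{n+1}),\qquad s_n=1-\frac{|\ell|^2}{|k+n\ell|^2}.
\]
We have $s_0<0$. The closed disc of radius $|\ell|$ contains at most two of the points $k+n\ell$, and they are consecutive. After reversing the index if necessary, $s_n>0$ for $n\notin\{-1,0\}$.

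Restrict $\cT$ to the invariant subspace of sequences vanishing where $s_n=0$. There it is bounded and self-adjoint for the form $\sum|f_n|^2/s_n$, which has one or two negative squares. By Pontryagin's theorem \cite{Bo}, such an operator has a nonpositive invariant subspace whose dimension is the number of negative squares. (See \cite{LZ} for this tool in hydrodynamic stability.) So $\cT$ has an eigenvector $f$. Its eigenvalue $c$ is nonreal by Lemma \ref{lem:real}. As the matrix is real, we may assume $\operatorname{Im}c>0$.

Suppose that $f_0=0$. On $\{n\ge1\}$ the form is positive, so the half-line operator has no nonreal eigenvalue. Thus $f_n=0$ for $n\ge1$. The equation at $n=0$ gives $f_{-1}=0$. The same argument on $\{n\le-2\}$ then gives $f=0$. Hence $f_0\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Suppose that the claim fails along a sequence $(U_n,\alpha_n,\beta_n)$ with $\alpha_n\to0$ and $\beta_n/\alpha_n\to0$. The laws of $U_n$ under $d\theta$ are tight. Along a subsequence,
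\[
m_n(c)=\int_0^1(U_n-c)^{-2}d\theta\longrightarrow m(c)
\]
locally uniformly in $\operatorname{Im}c>0$. The limit is not identically zero, since $c^2m(c)\to1$ as $c\to i\infty$. Choose a circle $\mathcal O$ around $i$, of radius less than $1/2$, on which $m\neq0$.

Let $c\in\mathcal O$ and $\iota\in\{0,1\}$, and drop the index $n$ from $U,\alpha,\beta$. The equation $(\cT-c)f=\iota e^{i\beta\theta}$ is equivalent to
\[
f'=\alpha(U-c)^{-2}g,\qquad g'=\alpha(U-c)^2f-\iota\alpha\Big(1+\frac{\beta^2}{\alpha^2}\Big)(U-c)e^{i\beta\theta}
\]
for Bloch functions $f,g$. The coefficients have $L^1$ norm $O(\alpha)$. So $f$ and $g$ vary by $O(\alpha d)$ over a period, where $d=|f(0)|+|g(0)|+\iota$. Integrate both equations over a period and divide by $\alpha$. Since $e^{i\beta}-1=o(\alpha)$, we get
\[
m_n(c)g(0)=o(d),\qquad(1+c^2)f(0)+\iota c=o(d),
\]
uniformly on $\mathcal O$.

With $\iota=0$, this shows that $\cT-c$ is injective for large $n$. It is then invertible, being a compact perturbation of $U-c$. With $\iota=1$, it shows that $f\to-c/(1+c^2)$ uniformly. Consequently
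\[
\oint_{\mathcal O}\la(\cT-c)^{-1}e_k,e_k\ra\,dc\longrightarrow-\pi i .
\]
So the Riesz projection $P$ of $\cT$ for the interior of $\mathcal O$ satisfies $P^*e_k\ne0$. But $P^*$ is a finite-rank spectral projection of $\cL_x$ for eigenvalues with positive real part. Thus $k$ excites $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:band}]
Fix $k$ with $|\beta|<\alpha/3$. Suppose that the claim fails. Then there are profiles
\[
U_n=\operatorname{Re}\big(Z_n(\theta)e^{2\pi iN_n\theta}\big),\qquad\int_0^1|Z_n|^2d\theta=2,
\]
with integers $N_n\to\infty$ and $Z_n$ of degree $o(N_n)$, which no mode of length at most $n$ excites. Changing the signs of $U_n$ and $\mathbf t$ together, we keep $k\cdot\mathbf t<0$.

\smallskip\noindent\textbf{Step A: the limiting equation.}
We have $U_n\rightharpoonup0$. Pass to a subsequence along which $U_n^2\,d\theta$ converges weakly to a probability measure $\lambda$. After a translation, $\lambda$ has no atom at $0$. By a diagonal argument, we may also assume that $(U_n-c)^{-2}\to p_c$ weakly-$*$ in $L^\infty$ for every $c$ with $\operatorname{Im}c>0$.

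Consider solutions of \eqref{ray} for $U_n$, with converging initial data and with $c_n\to c$. The $f_n$ are uniformly Lipschitz and the $g_n$ are bounded in $BV$. They therefore converge, uniformly and in $L^1$ respectively, to the unique solution of the Volterra system
\begin{equation}\label{limit}
df=\alpha p_c\,g\,d\theta,\qquad dg=\alpha f\,(d\lambda+c^2d\theta).
\end{equation}
Their values at $\theta=1$ converge too. The monodromy matrices have determinant one. Their traces $\Delta_n(c)$ converge locally uniformly to the trace $\Delta(c)$ for \eqref{limit}. For each system, a nonzero Bloch solution exists exactly when the trace is $2\cos\beta$.

\smallskip\noindent\textbf{Step B: the imaginary axis.}
For $s\in[0,1]$ we have $\|Z_n(\cdot+s/N_n)-Z_n\|_{L^2}\to0$, uniformly in $s$. Average over these shifts, and use
\[
\int_0^1(r\cos2\pi s-i\tau)^{-2}ds=-\tau(\tau^2+r^2)^{-3/2}\qquad(\tau>0).
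\]
It follows that $\pi_\tau:=-p_{i\tau}$ is the weak limit of $\tau(\tau^2+|Z_n|^2)^{-3/2}$. Hence $\pi_\tau\le\tau^{-2}$. Jensen's inequality on measurable subsets shows that $\pi_\tau>0$ almost everywhere and that $\int_0^1\pi_{1/2}\ge4/27$. Also $|\log(\pi_\tau/\pi_{\tau'})|\le2|\log(\tau/\tau')|$.

For $c=i\tau$, system \eqref{limit} is the Euler--Lagrange equation of
\[
E_\tau(f)=\int_0^1\Big(\frac{|f'|^2}{\pi_\tau}+\alpha^2\tau^2|f|^2\Big)d\theta-\alpha^2\int_0^1|f|^2d\lambda
\]
on Bloch functions. In the variable $\int_0^\theta\pi_\tau$, this is a Schr\"odinger form whose potential is a finite measure. Its minimum under $\int_0^1|f|^2d\theta=1$ is attained. The minimum is continuous in $\tau$, by the comparison of $\pi_\tau$ with $\pi_{\tau'}$. It is positive for large $\tau$, since
\[
E_\tau(f)\ge\tau^2\int_0^1\big(|f'|^2+\alpha^2|f|^2\big)d\theta-\alpha^2\|f\|_\infty^2 .
\]
For $\tau=1/2$, the test function $f=\exp\big(i\beta\int_0^\theta\pi_\tau/\int_0^1\pi_\tau\big)$ gives
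\[
E_{1/2}(f)\le\frac{27}4\beta^2-\frac34\alpha^2<0 .
\]
So the minimum vanishes at some $\tau_0>1/2$. Thus $\Delta-2\cos\beta$ vanishes at $i\tau_0$, but not identically.

\smallskip\noindent\textbf{Step C.}
By Hurwitz's theorem, there are eigenvalues $c_n\to i\tau_0$. Normalize their Bloch solutions by $|f_n(0)|+|g_n(0)|=1$. A subsequence converges to a nonzero solution $(f,g)$ of \eqref{limit}. Since $\pi_{\tau_0}>0$, we have $f\not\equiv0$. One Fourier coefficient of $f$ is nonzero, so one fixed mode excites $U_n$ for all large $n$ in the subsequence. This is a contradiction.
\end{proof}

\subsection{Condensation}
We combine the RAGE theorem, used for Kolmogorov flows in \cite{LX}, with a Lyapunov function containing a corrector, in the spirit of \cite{Ha}.

\begin{proof}[Proof of Proposition \ref{prop:cond}]
Dilate the torus so that $|\ell_1|=1$. Write $\omega=\zeta+w$ and $w=w^\parallel+w^\perp$. Here $\zeta$ carries the modes $\pm\ell_1$, $w^\parallel$ the other multiples of $\ell_1$, and $w^\perp$ the remaining modes. Put
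\[
r=\|\zeta\|,\qquad Y=\|w^\perp\|_{-1}^2,\qquad D=1+\|w\|_1^2+\|w\|^4 .
\]
Let $\sL$ be the generator of \eqref{NS} and $\Gamma(f,g)=\frac12\la\sigma\nabla f,\sigma\nabla g\ra$. We work in the closure of
\[
\mathcal U=\{r>r_0,\ \|w\|<r^{5/8}\}.
\]
The symbol $o(1)$ denotes a term tending to zero uniformly as $r_0\to\infty$, with the other parameters fixed.

\smallskip\noindent\textbf{Step A: two balances.}
Let $S=1+\Delta^{-1}$ and
\[
G_0=\|\omega\|^2-\|\omega\|_{-1}^2=\la Sw,w\ra,\qquad V_0=\|\omega\|_{-1}^2-\|w^\parallel\|_{-1}^2=r^2+Y .
\]
Since $|\ell_2|>1$, $G_0$ is comparable to $\|w\|^2$. The nonlinearity conserves $G_0$, and the finitely many undamped modes of $w$ belong to $w^\perp$. Therefore
\begin{equation}\label{G0}
\sL G_0\le C-c\|w\|_1^2+CY .
\end{equation}
The components of $B(\omega,\omega)$ on $\mathbb Z\ell_1$ are those of $B(w^\perp,w^\perp)$. The one-dimensional Sobolev inequality gives
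\[
|\la B(w^\perp,w^\perp),\Delta^{-1}w^\parallel\ra|\le CY^{1/2}\|w\|^2 .
\]
Put $\epsilon_1=2\sigma_{\ell_1}^2$ and $\epsilon_2=\sum_{k\notin\mathbb Z\ell_1}\sigma_k^2|k|^{-2}$. Both are positive. Using $\|w^\perp\|^2\le Y^{1/2}\|w\|_1$, we find
\begin{equation}\label{V0}
|\sL V_0-\epsilon_1-\epsilon_2|\le2\nu\|w^\perp\|^2+CY^{1/2}\|w\|^2\le C(YD)^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Step B: a corrector for $Y$.}
Consider $\cL=\cL_{\zeta/r}=-u_{\zeta/r}\cdot\nabla S$ on the modes off $\mathbb Z\ell_1$. It is skew-adjoint for the equivalent inner product $\la S\cdot,\cdot\ra$. It has no eigenvalues, because $S$ would map an eigenvector to an eigenvector of $\cL^*$ with imaginary eigenvalue, contrary to Lemma \ref{lem:real}.

For a unitary group without eigenvalues, the time averages of the conjugates of a compact operator tend to zero in norm. This is the RAGE theorem \cite[Section 5.4]{CFKS}. Given $\delta'>0$, we can therefore choose $\tau$ such that
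\[
\frac1\tau\int_0^\tau\|e^{t\cL}\rho\|_{-1}^2dt\le\frac{\delta'}2\|\rho\|^2 .
\]
The compact operator $\sM_0=\int_0^\tau(1-t/\tau)e^{t\cL^*}(-\Delta)^{-1}e^{t\cL}dt$ then satisfies
\[
\big|2\la\sM_0\rho,\cL\rho\ra+\|\rho\|_{-1}^2\big|\le\frac{\delta'}2\|\rho\|^2 .
\]
By Lemma \ref{lem:trunc}, a truncation $\sM$ satisfies the same bound with $\delta'$ in place of $\delta'/2$. Changing $\zeta/r$ conjugates this construction by a translation. So $\sM$ depends smoothly on $\zeta/r$.

Set $\Phi=r^{-1}\la\sM w^\perp,w^\perp\ra$. The drift of $\zeta$ is $O(\|w\|^2)$. The drift of $w^\perp$ is $r\cL w^\perp$ plus a term whose Fourier coefficients are each $O(\|w\|+\|w\|^2)$. Hence
\begin{equation}\label{corr}
|\sL\Phi+Y|\le\delta'\|w\|^2+C_{\delta'}\frac{(1+\|w\|)^3}r\le(\delta'+o(1))(1+\|w\|^2).
\end{equation}

Given a small $\delta>0$, put $V=V_0-b\Phi$ and $G=G_0+b\Phi$. Choose $b$ large, then $\delta'$ small, then $r_0$ large. We have $V=(1+o(1))r^2$ and $G=(1+o(1))G_0$. From \eqref{G0}--\eqref{corr} and Young's inequality,
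\begin{gather*}
\sL V\ge\epsilon_1+\epsilon_2-\delta D,\qquad|\sL V|\le C_\delta(1+\|w\|)^3,\qquad\Gamma(V,V)=(\epsilon_1+o(1))V,\\
\sL G\le C-c\|w\|_1^2,\qquad\Gamma(G,G)\le C\|w\|^2 .
\end{gather*}
The constants in the last line do not depend on $\delta$. So $N=G+G^2$ satisfies
\[
0\le N\le CD,\qquad\sL N\le C_2-c_2D,
\]
with $C_2,c_2>0$ independent of $\delta$.

\smallskip\noindent\textbf{Step C: a supermartingale.}
Let
\[
p=\min\Big\{\frac14,\frac{\epsilon_2}{2\epsilon_1}\Big\},\qquad\gamma=\frac{p\epsilon_2}{2C_2},\qquad\Psi=V^{-p}+\gamma V^{-p-1}N .
\]
The chain rule gives
\begin{align*}
V^{p+1}\sL\Psi={}&-p\Big(\sL V-(p+1)\frac{\Gamma(V,V)}V\Big)+\gamma\sL N\\
&-\gamma(p+1)\Big[\frac NV\Big(\sL V-(p+2)\frac{\Gamma(V,V)}V\Big)+\frac{2\Gamma(V,N)}V\Big].
\end{align*}
The square bracket is $o(1)D$, since $\|w\|^3\le r^{15/8}$ and $|\Gamma(V,N)|\le Cr(1+\|w\|)^3$. The first line on the right is at most $(p\delta-\gamma c_2)D$. With $\delta$ small and $r_0$ large, we obtain
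\begin{equation}\label{super}
\sL\Psi\le-c\,V^{-p-1}D\qquad\text{on }\mathcal U .
\end{equation}

Since $p\le1/4$, we have $\psi_0:=\inf_{\partial\mathcal U}\Psi>0$. Start the process in the open set $\mathcal U'=\mathcal U\cap\{\Psi<\psi_0/2\}$. By optional stopping, it stays in $\mathcal U$ forever with probability at least $1/2$. On that event, \eqref{super} implies almost surely that $\Psi(\omega_t)$ converges and that $\int_0^\infty V^{-p-1}D\,dt<\infty$. The limit must then be zero, so $r\to\infty$.

It remains to reach $\mathcal U'$ from an arbitrary $\omega_0$. Consider the deterministic path $\sigma W_t=at\cos(\ell_1\cdot\xi)$. Along its solution $G_0$ is nonincreasing, so $\|w\|$ is bounded independently of $a$. At time $1$ we have $r\ge ca-C$. For large $a$, this solution ends in $\mathcal U'$. By continuity in $W$ and the full support of Wiener measure, $\mathbb P(\omega_1\in\mathcal U')>0$. The Markov property completes the proof.
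\end{proof}

\end{document}
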